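\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{The chromatic number of Ramanujan complexes\\ is exponential in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evra, Golubev and Lubotzky showed that, for odd $q$, the non-partite Ramanujan quotients of the building of $PGL_d(\F_q((y)))$ have chromatic number at least $\frac12 q^{1/(2d)}$. We show that the chromatic number is $q^{\Theta(d)}$, uniformly in $d\geq3$ and in the prime power $q$. The main tool is a mixing lemma which counts the facets spanned by sets of vertices whose density is exponentially small in $d$. We also determine the injectivity radius of the explicit complexes, asymptotically up to a factor of $4$.
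\end{abstract}

\section{Introduction}

Graphs of large girth and large chromatic number exist by a probabilistic argument of Erd\H{o}s \cite{E}, and the non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS} are explicit examples. Evra, Golubev and Lubotzky \cite{EGL} found the same phenomenon in the Ramanujan complexes of \cite{LSV1,LSV2}. Their lower bound on the chromatic number becomes weaker as the dimension grows. The aim of this paper is to show that the chromatic number in fact grows exponentially with the dimension.

\begin{dfn}
Let $X$ be a finite connected simplicial complex with $|X|$ vertices. Its \emph{chromatic number} $\chi(X)$ is the least number of colors in a vertex coloring with no monochromatic facet. Its \emph{injectivity radius} $r(X)$ is the largest $r$ such that the universal covering map is injective on every ball of radius $r$ in the graph metric.
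\end{dfn}

Let $\cB_d(F)$ be the Bruhat--Tits building of $PGL_d(F)$, where $F$ is a non-archimedean local field with residue field $\F_q$. It has dimension $d-1$ and can be colored with two colors, so a quotient with large injectivity radius is locally two-colorable. For $d\ge3$ and odd $q$, the main theorem of \cite{EGL} gives arbitrarily large quotients $X$ of $\cB_d(\F_q((y)))$ with
\[
r(X)\geq \frac{\log_q|X|}{2(d-1)(d^2-1)}-\frac12
\qquad\text{and}\qquad
\chi(X)\geq \frac12\, q^{\frac1{2d}} .
\]
The first inequality comes from Lubotzky and Meshulam \cite{LM}. For $d=3$, Golubev and Parzanchevski \cite{GP} improved the second to $\frac15 q^{1/3}$. There are also mixing and counting lemmas for general local spectral expanders, such as those of Oppenheim \cite{O} and of Basu and Hopkins \cite{BH}. On these complexes they control sets of density down to $q^{-\Theta(1/d)}$. We know of no earlier lower bound on $\chi(X)$ in which the exponent of $q$ stays away from zero as $d\to\infty$. We prove:

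\begin{thm}\label{main}
Let $d\geq3$ and let $q$ be any prime power. There are arbitrarily large finite simplicial complexes $X$, covered by $\cB_d(\F_q((y)))$, such that
\[
r(X)\geq\frac{\log_q|X|}{d^2-1}-1
\]
and
\begin{equation}\label{chi}
\max\Big\{\,d^{-3}\,q^{\frac{5(d-3)}{48}},\ c_d\,q^{\frac12}\Big\}\ \leq\ \chi(X)\ \leq\ 7\,q^{\frac d2},
\end{equation}
where $c_d>0$ depends only on $d$. In particular, $\log\chi(X)=\Theta(d\log q)$ with absolute implied constants.
\end{thm}

The complexes are those used in \cite{EGL}, and \eqref{chi} holds for every non-partite Ramanujan complex in the sense of Definition~\ref{ram-def}. The exponent of $q$ is improved for every $d\geq 3$. The chromatic number tends to infinity with $d$ even for $q=2$. The coefficient $1/(d^2-1)$ in the injectivity radius is within a factor of $4$ of the best possible for any quotient of the building (Remark~\ref{rem-radius}).

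The Colorful Mixing Lemma of \cite{EGL} estimates the proportion of facets spanned by $d$ sets of vertices with additive error $2d/\sqrt q$. We replace it by an estimate with small \emph{relative} error, valid for much smaller sets.

\begin{thm}[Sparse Mixing Lemma]\label{mixing}
Let $d\geq4$ and $\kappa=\frac{5(d-3)}{48}$. Let $X$ be a partite Ramanujan quotient of $\cB_d(F)$, and let $V_i$ be its set of vertices of type $i\in\Z/d\Z$. Suppose that $W_i\subseteq V_i$ and $|W_i|/|V_i|\geq\alpha\geq d^3q^{-\kappa}$ for all $i$. Then
\[
\left|\frac{|E(W_0,\dots,W_{d-1})|}{|X(d-1)|}-\prod_{i}\frac{|W_i|}{|V_i|}\right|
<\left(\frac{d^3}{\alpha\, q^{\kappa}}\right)^{2}\ \prod_{i}\frac{|W_i|}{|V_i|},
\]
where $X(d-1)$ is the set of facets and $E(W_0,\dots,W_{d-1})$ is the set of facets meeting every $W_i$.
\end{thm}

We do not determine the best constant in the exponent. In Theorem~\ref{main} it lies between $\frac5{48}$ and $\frac12$. In Theorem~\ref{mixing} it lies between $\frac5{48}$ and $\frac14$ (Remark~\ref{rem-limit}).

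A face of codimension one lies in only $q+1$ facets. So for $\alpha\ll 1/q$ most such faces have no extension into the remaining set, and one cannot count facets by adding one vertex at a time. We instead view a facet as a cycle of length $d$ and cut it at two opposite vertices. Once these two vertices are fixed, the two halves are independent, and it suffices to show that the number of admissible halves has small variance. This follows from a convexity inequality (Proposition~\ref{convex}) and a discrete maximum principle. Where \cite{EGL} uses quantitative property~(T), we use the Ramanujan property, for functions on edges.

Section 2 fixes the notation. Section 3 proves the convexity inequality. Section 4 deduces Theorem~\ref{mixing}, together with a lower bound which is better for small $d$. Section 5 recalls the explicit complexes and bounds their injectivity radius, and Section 6 completes the proof of Theorem~\ref{main}.

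\section{Notations and conventions}

Throughout, $d\geq3$, $\cO$ is the ring of integers of $F$, $\pi$ is a uniformizer, $G=PGL_d(F)$ and $\cB=\cB_d(F)$. We write $[n]_q=(q^n-1)/(q-1)$ and $[i,j]=\{i,i+1,\dots,j\}$, which is empty if $j<i$. Functions on finite sets are real valued, and their norms are $L^2$ norms for the uniform probability measure.

The vertices of $\cB$ are the homothety classes of $\cO$-lattices in $F^d$. A facet is given by a chain of lattices
\[
\cdots\subset L_i\subset L_{i+1}\subset\cdots,\qquad [L_{i+1}:L_i]=q,\qquad L_{i+d}=\pi^{-1}L_i .
\]
Vertices have types in $\Z/d\Z$, and we number the chain so that $L_i$ has type $i$. Let $G_0$ be the group of type-preserving elements of $G$, so that $G/G_0\cong\Z/d\Z$.

By a \emph{quotient} of $\cB$ we mean $X=\Gamma\backslash\cB$, where $\Gamma\le G$ is a cocompact lattice for which
$\dist(\Gamma):=\min\{\dist(\gamma x,x): 1\neq\gamma\in\Gamma,\ x\text{ a vertex}\}$ is at least $3$. Then $X$ is a finite simplicial complex, and $r(X)=\lfloor(\dist(\Gamma)-1)/2\rfloor$. We call $X$ \emph{partite} if $\Gamma\leq G_0$, and \emph{non-partite} if $\Gamma G_0=G$.

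\begin{dfn}[as in \cite{LLP}]\label{ram-def}
The quotient $X$ is \emph{Ramanujan} if each infinite-dimensional irreducible subrepresentation of $L^2(\Gamma\backslash G)$ with a non-zero Iwahori-fixed vector is tempered, that is, weakly contained in $L^2(G)$.
\end{dfn}

The original definition in \cite{LSV1} asks this only of spherical representations. The explicit complexes satisfy the stronger condition; see Section 5.

In Sections 3 and 4, $X$ is a partite Ramanujan quotient. Choose a facet of $X$ uniformly at random and let $v_i$ be its vertex of type $i$. Here $i\in\Z$ and $v_{i+d}=v_i$. Each $v_i$ is uniform in $V_i$, and all the $V_i$ have the same size. Given $v_i$, and a lattice $L_i$ lifting it, the other vertices form a uniformly random complete flag in $L_{i+d}/L_i\cong\F_q^d$. This gives the following \emph{Markov property}. For $i<j<i+d$, conditionally on $v_i$ and $v_j$, the sequences $(v_{i+1},\dots,v_{j-1})$ and $(v_{j+1},\dots,v_{i+d-1})$ are independent uniform complete flags in $L_j/L_i$ and $L_{i+d}/L_j$.

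For a function $h$ of the facet, put
\[
P_{i,j}h=\E[\,h\mid v_i,v_j\,].
\]
If $h$ depends only on $v_i,\dots,v_j$, and $[i,j]\subseteq[i',j']$ with $j'-i'<d$, the Markov property gives
\begin{equation}\label{markov}
P_{i',j'}P_{i,j}h=P_{i',j'}h .
\end{equation}

\section{Averaging operators}

\subsection{Subspaces of a finite vector space}

We need two standard facts, and include their proofs.

\begin{lem}\label{incidence}
Let $(x,H)$ be a uniformly random pair consisting of a line and a hyperplane containing it in $\F_q^D$, $D\geq3$. For all functions $f$ and $g$,
\[
|\E f(x)g(H)-\E f\cdot\E g|\leq q^{-(D-2)/2}\|f\|\|g\|.
\]
\end{lem}

\begin{proof}
The incidence matrix $A$ has row and column sums $[D-1]_q\geq q^{D-2}$. Also $AA^t$ is $q^{D-2}I$ plus a multiple of the all-ones matrix. So the non-trivial singular values of $A/[D-1]_q$ are at most $q^{-(D-2)/2}$.
\end{proof}

\begin{lem}\label{updown}
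Let $f$ be a function on the $k$-dimensional subspaces of $\F_q^d$, where $1\leq k\leq d/2$. Define $f^{\pm}$ on the subspaces of dimension $k\pm1$ by averaging $f$ over the incident $k$-dimensional subspaces. Then $\|f^-\|\leq\|f^+\|$.
\end{lem}

\begin{proof}
Let $\rho$ be the mean of $f(S)f(S')$ over the pairs with $\dim(S\cap S')=k-1$, or equivalently $\dim(S+S')=k+1$. Then $\rho\leq\|f\|^2$, and expanding the squares gives
\[
\|f^-\|^2=\rho+\frac{\|f\|^2-\rho}{[d-k+1]_q}\ \leq\ \rho+\frac{\|f\|^2-\rho}{[k+1]_q}=\|f^+\|^2. \qedhere
\]
\end{proof}

\subsection{Parallel transport of edges}

For $0\leq k\leq d-2$, a \emph{$k$-edge} of $\cB$ is a pair of lattices $L\subseteq N\subset\pi^{-1}L$ with $\dim N/L=k$, up to a common homothety. Thus a $0$-edge is a vertex. Draw an arc
\[
(L,N)\longrightarrow(L',N+L')
\]
whenever $L'\supset L$, $[L':L]=q$ and $L'\not\subseteq N$. Every $k$-edge is the source of $[d]_q-[k]_q\geq q^{d-1}$ arcs. Let $T_k$ be the operator which averages a function over the targets of these arcs. It commutes with $G$, so it descends to $X$. There it takes functions of $(v_{i+1},v_{i+k+1})$ to functions of $(v_i,v_{i+k})$.

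The next lemma is our only use of the Ramanujan property. Its proof adapts the familiar bound on the norm of a tree obtained by orienting the edges towards an end.

\begin{lem}\label{transport}
If $f$ is a function of $(v_{i+1},v_{i+k+1})$ with $\E f=0$, then
\[
\|T_kf\|\leq d\,q^{-(d-k-1)/2}\|f\|.
\]
\end{lem}

\begin{proof}
We first bound $T_k$ on the square-summable functions on the $k$-edges of $\cB$. Fix a complete flag $F_1\subset\dots\subset F_d$ of $F$-subspaces of $F^d$. For each lattice $L$, the images of the $L\cap F_j$ form a complete flag in $L/\pi L$. Give the arc $(L,N)\to(L',N')$ the label $j$, where $j$ is least such that $L'\cap F_j\not\subseteq L$.

For an arc with label $j$, the line $L'/L$ lies in the $j$-th member of the flag of $\pi^{-1}L/L$ but not in the $(j-1)$-st. So at most $q^{j-1}$ such arcs have a given source. The hyperplane $L/\pi L'$ contains the $(j-1)$-st member of the flag of $L'/\pi L'$ but not the $j$-th. So, given the target, there are at most $q^{d-j}$ choices for $L$. There are then $q^k$ choices for $N$, since $N/L$ is a complement of the line $L'/L$ in $N'/L$.

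By the Cauchy--Schwarz inequality, the adjacency matrix of the arcs with label $j$ has norm at most $(q^{j-1}q^{d-j+k})^{1/2}$. Summing over the $d$ labels and dividing by the out-degree, we get $\|T_k\|\leq d\,q^{-(d-k-1)/2}$ on $\cB$.

The group $G$ is transitive on $k$-edges, and the stabilizer of one is a compact open subgroup containing an Iwahori subgroup. The operator $T_k$ is convolution with a compactly supported function on $G$, bi-invariant under this stabilizer. Hence the same norm bound holds in every tempered representation.

Now extend $f$ by zero to all $k$-edges of $X$, and view it as an Iwahori-fixed vector in $L^2(\Gamma\backslash G)$. The finite-dimensional irreducible unitary representations of $G$ with an Iwahori-fixed vector are the characters of $G/G_0$. The function $f$ is orthogonal to them, because it is supported on one coset of $G_0$ and has mean zero. By Definition~\ref{ram-def}, it lies in an orthogonal sum of tempered representations.
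\end{proof}

\subsection{A convexity inequality}

\begin{pro}\label{convex}
Let $n=j-i$ satisfy $2\leq n\leq d/2+1$. Let $h$ be a function of $v_{i+1},\dots,v_{j-1}$ with $\E h=0$. Then
\[
\|P_{i,j}h\|^2\leq \frac1q\,\|P_{i-1,j-1}h\|\,\|P_{i+1,j+1}h\|
+\frac{d}{q^{(d-n)/2}}\,\|P_{i,j-1}h\|\,\|P_{i+1,j}h\| .
\]
\end{pro}

\begin{proof}
Put $f=P_{i+1,j}h$ and $g=P_{i,j-1}h$. Both have mean zero. By \eqref{markov},
\[
\|P_{i,j}h\|^2=\langle P_{i,j}f,P_{i,j}g\rangle=\E\, f(x,v_j)\,g(v_i,H),
\]
where, given $v_i$ and $v_j$, the vertices $x$ and $H$ are an independent uniform line and hyperplane of $L_j/L_i\cong\F_q^n$.

The event $x\subseteq H$ has probability $\theta=[n-1]_q/[n]_q<1/q$. Conditionally on it, $(v_i,x,H,v_j)$ is distributed as $(v_i,v_{i+1},v_{j-1},v_j)$. Conditionally on its complement, $(v_i,H)\to(x,v_j)$ is a uniformly random arc between $(n-1)$-edges of these types. Therefore
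\begin{equation}\label{split}
\|P_{i,j}h\|^2=\theta\,\langle f,g\rangle+(1-\theta)\,\langle T_{n-1}f,g\rangle .
\end{equation}
By Lemma~\ref{transport}, $\langle T_{n-1}f,g\rangle\leq d\,q^{-(d-n)/2}\|f\|\|g\|$.

To bound $\langle f,g\rangle$, condition on $v_{i+1}$ and $v_{j-1}$. Then $v_j$ and $v_i=v_{i+d}$ are a uniform incident line and hyperplane of $L_{i+1+d}/L_{j-1}$, a space of dimension $d-n+2\geq3$. Lemma~\ref{incidence} and the Cauchy--Schwarz inequality give
\[
\langle f,g\rangle\leq\|P_{i+1,j-1}f\|\,\|P_{i+1,j-1}g\|+q^{-(d-n)/2}\|f\|\|g\| .
\]
Given $v_{i+1}$, the function $f$ is a function on the subspaces of dimension $n-1\leq d/2$ of $\F_q^d$. By Lemma~\ref{updown} and \eqref{markov},
\[
\|P_{i+1,j-1}f\|\leq\|P_{i+1,j+1}f\|=\|P_{i+1,j+1}h\| .
\]
Conditioning on $v_{j-1}$ and passing to the dual space gives in the same way $\|P_{i+1,j-1}g\|\leq\|P_{i-1,j-1}h\|$. Substituting these bounds in \eqref{split} proves the claim.
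\end{proof}

\section{Sparse Mixing Lemma for Ramanujan complexes}

Let $W_i\subseteq V_i$ have density at least $\alpha>0$ for every $i$, and put
\[
B=\frac1\alpha,\qquad w_i=\frac{|V_i|}{|W_i|}\,\mathbf 1_{W_i}(v_i).
\]
Then $0\leq w_i\leq B$, $\E w_i=1$ and $\|w_i\|\leq\sqrt B$. For an interval $I$ with at most $d$ elements, let $w_I=\prod_{i\in I}w_i$ and $Z_I=\E w_I$. In particular $Z_\emptyset=1$. Theorem~\ref{mixing} asserts that $Z_{[0,d-1]}$ is close to $1$.

\subsection{A decomposition of the product}

We expand $w_I$ into terms of mean zero which can be built up from either end, in a manner similar to Wick ordering. Define $c_J$, for non-empty intervals $J$, recursively by
\begin{equation}\label{expand}
w_{[i,j]}-Z_{[i,j]}=\sum_{i\leq a\leq b\leq j}Z_{[i,a-1]}\;c_{[a,b]}\;Z_{[b+1,j]} .
\end{equation}
The coefficient of $c_{[i,j]}$ is $1$, so this determines the $c_J$. By induction, $c_J$ has mean zero and depends only on the vertices indexed by $J$. Also $c_{[i,i]}=w_i-1$. We write $f\equiv g$ if $f-g$ is constant.

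\begin{lem}\label{recursion}
For $i<j$,
\begin{align*}
c_{[i,j]}&\equiv\sum_{r=1}^{j-i}\big(Z_{[j-r+1,j-1]}\,w_j-Z_{[j-r+1,j]}\big)\,c_{[i,j-r]}\\
&\equiv\sum_{r=1}^{j-i}\big(w_i\,Z_{[i+1,i+r-1]}-Z_{[i,i+r-1]}\big)\,c_{[i+r,j]} .
\end{align*}
\end{lem}

\begin{proof}
Put $\rho_{a,j}=\sum_{b=a}^jc_{[a,b]}Z_{[b+1,j]}$. Then \eqref{expand} reads
\[
w_{[i,j]}=Z_{[i,j]}+\sum_{a=i}^jZ_{[i,a-1]}\,\rho_{a,j}.
\]
Substitute this on both sides of $w_{[i,j]}=w_{[i,j-1]}w_j$. Since $\rho_{j,j}\equiv w_j$, we obtain
\[
\sum_{a=i}^{j-1}Z_{[i,a-1]}\,\big(\rho_{a,j}-\rho_{a,j-1}w_j\big)\equiv0 .
\]
Induction on $j-i$ gives $\rho_{i,j}\equiv\rho_{i,j-1}w_j$, which is the first formula. The second follows in the same way, as \eqref{expand} is symmetric under reversal of the order.
\end{proof}

\subsection{A majorant}

In this subsection and the next we assume the hypotheses of Theorem~\ref{mixing}, and put
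\[
\ell=\lfloor d/2\rfloor,\qquad m=\ell+1,\qquad Q=q\,d^{-1/\kappa},\qquad M=Q^\kappa=q^\kappa/d .
\]
The assumption on $\alpha$ says that $M\geq d^2B$. In particular $Q>1$. Note also that
\begin{equation}\label{room}
d-n\geq\frac{d-2}{2}\geq4\kappa\qquad\text{for }n\leq m .
\end{equation}
The constant $\frac5{48}$ comes from the following lemma. Its two constraints correspond to the two terms in Proposition~\ref{convex}.

\begin{lem}\label{sequence}
There are numbers $0=\kappa_1\leq\kappa_2\leq\dots\leq\kappa_\ell=\kappa_m=\kappa$ such that, for $2\leq n\leq m$,
\[
\kappa_n\leq\frac{n-1}4\qquad\text{and}\qquad n\kappa_n-(n-1)\kappa_{n-1}\leq\frac{d-n}4 .
\]
\end{lem}

\begin{proof}
Let $b_n=\min\{\frac{n-1}2,\frac{d-n}4\}$, and define $\kappa_n$ by
\[
n\kappa_n=\min\{n\kappa,\ b_1+\dots+b_n\}.
\]
The first inequality follows from $b_n\leq\frac{n-1}2$. The left side of the second is at most $\max\{\kappa,b_n\}$, which is at most $\frac{d-n}4$ by \eqref{room}. The first inequality and \eqref{room} also show that $b_n\geq\kappa_{n-1}$, and hence $\kappa_n\geq\kappa_{n-1}$.

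It remains to check that $\kappa_\ell=\kappa$. Since $d\geq2\ell$,
\[
b_n\geq\frac{n-1}2-\frac14\max\{0,\,3n-2\ell-2\}.
\]
For $n\leq\ell$, the positive values of $3n-2\ell-2$ are $\ell-2,\ell-5,\dots$. Writing each such value $x$ as the mean of $x-1$, $x$ and $x+1$ shows that their sum is at most $\frac13\binom\ell2$. Therefore
\[
\frac{b_1+\dots+b_\ell}{\ell}\geq\frac{\ell-1}4-\frac{\ell-1}{24}=\frac{5(\ell-1)}{24}\geq\kappa. \qedhere
\]
\end{proof}

For integers $k,s,t\geq0$ with $s+t\geq1$ and $n:=k+s+t\leq m$, define
\[
U_k(s,t)=\sqrt B\,M^k\,Q^{-\psi_n(s,t)},\qquad
\psi_n(s,t)=\kappa_n\Big(n-\frac{s(s-1)+t(t-1)}{n-1}\Big),
\]
with the convention $\psi_1=0$. This is symmetric in $s$ and $t$.

\begin{lem}\label{majorant}
With $n=k+s+t$ as above:
\begin{enumerate}
\item $U_0(s,0)=\sqrt B$.
\item $U_{k-r}(s,r)\leq M^{-1}U_k(s,0)$ for $s\geq1$ and $1\leq r\leq k$.
\item If $s,t\geq1$, then
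\begin{align*}
q^{-1}\,U_k(s+1,t-1)\,U_k(s-1,t+1)&\leq(1-1/d)\,U_k(s,t)^2,\\
d\,q^{-(d-n)/2}\,U_k(s,t-1)\,U_k(s-1,t)&\leq(1/d)\,U_k(s,t)^2 .
\end{align*}
\item If $s,t\geq1$ and $n\in\{\ell,m\}$, then $U_k(s,t)\leq\sqrt B\,M^{-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\psi_n(n,0)=0$. In (2) we have $r\leq n-1$, so
\[
\psi_n(s,0)-\psi_n(s,r)=\kappa_n\frac{r(r-1)}{n-1}\leq\kappa(r-1).
\]
Hence $U_{k-r}(s,r)/U_k(s,0)\leq M^{-r}Q^{\kappa(r-1)}=M^{-1}$.

For the first inequality of (3), Lemma~\ref{sequence} gives
\[
2\psi_n(s,t)-\psi_n(s+1,t-1)-\psi_n(s-1,t+1)=\frac{4\kappa_n}{n-1}\leq1 .
\]
Since $\kappa\leq d/8$, we have $Q/q=d^{-1/\kappa}\leq\exp(-8/d)\leq1-1/d$, as required.

For the second, let $\Delta=2\psi_n(s,t)-\psi_{n-1}(s,t-1)-\psi_{n-1}(s-1,t)$. Then
\[
\frac\Delta2=n\kappa_n-(n-1)\kappa_{n-1}-\sum_{x=s,t}(x-1)\Big(\kappa_n\frac{x}{n-1}-\kappa_{n-1}\frac{x-1}{n-2}\Big),
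\]
where the sum is omitted if $n=2$. Both terms of the sum are non-negative, because $\kappa_n\geq\kappa_{n-1}$ and $1\leq x\leq n-1$. So $\Delta\leq(d-n)/2$ by Lemma~\ref{sequence}. By \eqref{room},
\[
d\,q^{-(d-n)/2}Q^{\Delta}\leq d\,(Q/q)^{(d-n)/2}\leq d\,(Q/q)^{2\kappa}=1/d .
\]

In (4) we have $\kappa_n=\kappa$ and $s,t\leq n-1$. Hence
$\psi_n(s,t)\geq\kappa\,(n-(s-1)-(t-1))=\kappa(k+2)$.
\end{proof}

\subsection{Proof of the mixing lemma}

Put $\xi=d^2\sqrt B\,M^{-2}$. Since $M\geq d^2B$, we have $\sqrt B\,\xi\leq d^{-2}$.

\begin{pro}\label{induction}
Let $J=[i,j]$ with $k=j-i$ and $0\leq k\leq\ell$. Then:
\begin{enumerate}
\item[(a)] $|Z_J-1|\leq k\sqrt B\,\xi$. In particular $Z_J\leq2$.
\item[(b)] $\|P_{i-s,j+t}\,c_J\|\leq U_k(s,t)$ whenever $s,t\geq0$ and $1\leq s+t\leq m-k$.
\item[(c)] $\|P_{i-s,j+t}\,w_J-Z_J\|\leq\xi$ whenever $s,t\geq1$ and $k+s+t\in\{\ell,m\}$.
\end{enumerate}
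\end{pro}

\begin{proof}
We prove the three statements together, by induction on $k$.

(a) This is clear for $k=0$. For $k\geq1$ let $I=[i+1,j]$. Since $j<i+m$, statement (c) for $I$ gives
\[
|Z_J-Z_I|=\big|\langle w_i,\ P_{i,i+m}w_I-Z_I\rangle\big|\leq\sqrt B\,\xi .
\]
Together with (a) for $I$, this proves (a) for $J$.

(b) Write $u(s,t)=\|P_{i-s,j+t}\,c_J\|$. We use a second induction, on $n=k+s+t$.

Consider first the case $t=0$. If $k=0$, then $u(s,0)\leq\|w_i-1\|\leq\sqrt B=U_0(s,0)$. If $k\geq1$, apply $P_{i-s,j}$ to the first formula of Lemma~\ref{recursion}. The factors in parentheses are functions of $v_j$, so they commute with $P_{i-s,j}$. They are at most $2B$ in absolute value, by (a) for shorter intervals. The additive constant can be ignored, since $P_{i-s,j}c_J$ has mean zero and subtracting the mean does not increase the norm. By (b) for shorter intervals and Lemma~\ref{majorant}(2),
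\[
u(s,0)\leq2B\sum_{r=1}^kU_{k-r}(s,r)\leq\frac{2Bk}{M}\,U_k(s,0)\leq U_k(s,0).
\]
The case $s=0$ follows in the same way from the second formula.

Now let $R$ be the maximum of $u(s,t)/U_k(s,t)$ over all $s,t\geq0$ with $s+t=n-k$. Suppose that $R>1$. Then the maximum is attained at a pair with $s,t\geq1$. At this pair Proposition~\ref{convex} gives
\[
u(s,t)^2\leq\frac1q\,u(s+1,t-1)\,u(s-1,t+1)+\frac{d}{q^{(d-n)/2}}\,u(s,t-1)\,u(s-1,t).
\]
Bound the first product using the definition of $R$, and the second using (b) for $n-1$. Lemma~\ref{majorant}(3) then yields $R^2\leq(1-1/d)R^2+1/d$. So $R\leq1$, a contradiction.

(c) Apply $P_{i-s,j+t}$ to \eqref{expand}. Here $J$ has at most $m-1$ elements, so there are at most $\binom m2\leq d^2/4$ terms. By (a), (b) and Lemma~\ref{majorant}(4), each has norm at most $4\sqrt B\,M^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mixing}]
Let $\delta=d^3/(\alpha q^\kappa)=d^2B/M\leq1$, and let $\varepsilon=B^{3/2}\xi=\delta^2/d^2$. We must show that $|Z_{[0,d-1]}-1|<\delta^2$. Write
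\[
P_{0,\ell}\,w_{[1,\ell-1]}=Z+h,\qquad P_{\ell,d}\,w_{[\ell+1,d-1]}=Z'+h',
\]
where $Z=Z_{[1,\ell-1]}$ and $Z'=Z_{[\ell+1,d-1]}$. By the Markov property,
\begin{equation}\label{halves}
Z_{[0,d-1]}=\E\big[w_0w_\ell\,(Z+h)(Z'+h')\big].
\end{equation}
Since $d-\ell\in\{\ell,m\}$, Proposition~\ref{induction} gives $\|h\|,\|h'\|\leq\xi$ and $|Z-1|,|Z'-1|\leq d\varepsilon/2$. Applied to $J=\{\ell\}$, it also gives
\[
|\E w_0w_\ell-1|=|\langle w_0,\,P_{0,m}w_\ell-1\rangle|\leq\sqrt B\,\xi\leq\varepsilon .
\]
As $\|w_0w_\ell\|\leq B^{3/2}$, both $|\E w_0w_\ell h|$ and $|\E w_0w_\ell h'|$ are at most $\varepsilon$. Finally, $|\E w_0w_\ell hh'|\leq B^2\xi^2\leq\varepsilon^2$. Expanding \eqref{halves}, we find
\[
|Z_{[0,d-1]}-1|\leq(1+d\varepsilon/2)^2(1+\varepsilon)-1+4\varepsilon+\varepsilon^2 .
\]
Since $d\geq4$, we have $d\varepsilon/2\leq\delta^2/8$ and $\varepsilon\leq\delta^2/16$. So the right side is at most $\frac23\delta^2$.
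\end{proof}

\subsection{A bound for small dimensions}

For $d\leq7$ we have $\kappa<\frac12$, and the following one-sided estimate reaches smaller sets. Its proof discards the partial facets which have an atypical number of extensions. This device is common in counting lemmas; see for instance \cite{BH}.

\begin{pro}\label{half}
For every $d\geq3$ there is a constant $C_d$ such that $E(W_0,\dots,W_{d-1})\neq\emptyset$ whenever $\alpha\geq C_d\,q^{-1/2}$.
\end{pro}

\begin{proof}
Put $\eta=(B/\sqrt q)^{1/2}$, $\beta=1+d\eta$ and $\lambda=d/\sqrt q$. We may assume that $\eta\leq1$. Implied constants depend only on $d$. It is enough to show that $Z_{[0,d-1]}\geq1-O(\eta)$.

Let $\E_J$ denote expectation conditional on all the vertices indexed by $J$. Suppose that $1\leq j-i\leq d-1$ and $J=[i+1,j-1]$. If $f$ depends on $v_i,\dots,v_{j-1}$ and $g$ on $v_{i+1},\dots,v_j$, then
\begin{equation}\label{corr}
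|\E_J(fg)-\E_Jf\cdot\E_Jg|\leq\lambda\,(\E_Jf^2\cdot\E_Jg^2)^{1/2}.
\end{equation}
For $j=i+1$ this follows from Lemma~\ref{transport} with $k=0$. Otherwise it follows from Lemma~\ref{incidence} in the space $L_{i+1+d}/L_{j-1}$.

Call a non-empty interval $J=[i,j]$ with at most $d-1$ elements \emph{irregular} if
\[
|\E_Jw_{j+1}-\E_{[i+1,j]}w_{j+1}|>\eta\qquad\text{or}\qquad|\E_Jw_{i-1}-\E_{[i,j-1]}w_{i-1}|>\eta .
\]
This event depends only on the vertices indexed by $J$. For $I=[i,j]$ with $|I|\leq d$, let $\sigma_I$ be the indicator that no subinterval of $I$ is irregular, and let $\omega_I=\sigma_Iw_I$. If $|I|\leq d-1$ and $\sigma_I=1$, telescoping gives
\begin{equation}\label{ext}
\E_Iw_{i-1}\leq\beta,\qquad \E_Iw_{j+1}\leq\beta .
\end{equation}
As $\omega_{[i,j]}\leq\omega_{[i,j-1]}w_j$, it follows that $\E\omega_I\leq\beta^{|I|}=1+O(\eta)$. We show by induction on $|I|$ that $\E\omega_I\geq1-O(\eta)$. This suffices, since $\omega_I\leq w_I$.

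Define $\omega_I'$ like $\omega_I$, but testing only the proper subintervals of $I$. If $|I|=1$, then $\E\omega'_I=1$. Otherwise let $J=[i+1,j-1]$ and write $\omega_I'=\omega_Jfg$, with $f=\sigma_{[i,j-1]}w_i$ and $g=\sigma_{[i+1,j]}w_j$. Where $\omega_J\neq0$, \eqref{ext} shows that $\bar f=\E_Jf$ and $\bar g=\E_Jg$ are at most $\beta$, and that $\E_Jf^2$ and $\E_Jg^2$ are at most $B\beta$. There, by \eqref{corr},
\[
\E_J(fg)\geq\bar f\bar g-\lambda B\beta\geq\beta(\bar f+\bar g)-\beta^2-\lambda B\beta\geq\bar f+\bar g-1-O(\eta).
\]
Multiplying by $\omega_J$ and taking expectations gives
\[
\E\omega_I'\geq\E\omega_{[i,j-1]}+\E\omega_{[i+1,j]}-(1+O(\eta))\,\E\omega_J\geq1-O(\eta).
\]

If $|I|=d$, then $\omega_I=\omega_I'$ and we are done. If $|I|\leq d-1$, fix $v_{i+1},\dots,v_j$ with $\omega_{[i+1,j]}\neq0$. As a function of $v_i$, the quantity $\E_Iw_{j+1}$ has mean $\E_{[i+1,j]}w_{j+1}$. Its variance is at most $\lambda^2B\beta$, by \eqref{ext} and by \eqref{corr} for the interval $[i,j+1]$. By Chebyshev's inequality, $I$ is irregular in the first of the two ways with conditional probability at most $\lambda^2B\beta/\eta^2$. Since $\omega'_I\leq B\,\omega_{[i+1,j]}$, this event contributes $O(\lambda^2B^2/\eta^2)=O(\eta^2)$ to $\E\omega_I'$. The second way is symmetric. Hence $\E\omega_I\geq\E\omega_I'-O(\eta^2)$, which completes the induction.
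\end{proof}

\section{Explicit Ramanujan complexes}

\subsection{Congruence subgroups of the Cartwright--Steger lattice}

Let $F=\F_q((y))$ and $R_0=\F_q[1/y]$. We recall the following from \cite[Sections 3 and 4]{LSV2}. There is a central division algebra $\mathcal A$ of degree $d$ over $\F_q(y)$, which remains a division algebra at the places $1/y$ and $1+y$ and splits at all the others. It has a basis which, under $\mathcal A\otimes F\cong M_d(F)$, is an $\cO$-basis of $M_d(\cO)$. Writing conjugation in this basis gives a faithful representation $\Ad:G\to GL_{d^2}(F)$.

Let $\Lambda^+$ be the group of all $\gamma\in\mathcal A^*/\F_q(y)^*$ with $\Ad\gamma\in GL_{d^2}(R_0)$. The Cartwright--Steger lattice $\Lambda$ \cite{CS} consists of those $\gamma\in\Lambda^+$ for which $\Ad\gamma$ is block upper unitriangular modulo $1/y$. Its action on the vertices of $\cB$ is simply transitive. For $0\neq f\in R_0$, let $\Lambda^+(f)$ and $\Lambda(f)$ be the normal subgroups of $\Lambda^+$ and $\Lambda$ defined by $\Ad\gamma\equiv I\pmod f$. Degrees of polynomials are taken in the variable $1/y$.

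We use two known results.

\begin{thm}[{\cite[Theorem 7.1]{LSV2}}]\label{lsv}
If $e\geq2$ and $q^e>4d^2+1$, there is an irreducible $f\in R_0$ of degree $e$ with $\Lambda/\Lambda(f)\cong PSL_d(\F_{q^e})$.
\end{thm}

\begin{thm}[{\cite[Chapter 7]{F}}]\label{first}
If $f\in R_0$ is prime to $1+1/y$, then every irreducible subrepresentation of $L^2(\Lambda^+(f)\backslash G)$ is tempered or finite-dimensional.
\end{thm}

Theorem~\ref{first} is First's theorem that the complexes of \cite{LSV1} are completely Ramanujan, in the case where the level is prime to the ramified place $1+y$. It rests on the work of Lafforgue \cite{La} and of Badulescu and Roche \cite{BR}.

\subsection{The injectivity radius}

The bound of \cite{LM} used in \cite{EGL} is $\dist(\Lambda(f))\geq\deg(f)/d$. Working in the adjoint representation removes the factor $d$. A further factor of $2$ comes from a congruence modulo the square of the level, as in the rank one estimates of \cite{LPS} and \cite{BS}.

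\begin{pro}\label{radius}
If $f\in R_0$ has degree $e\geq2$, then $\dist(\Lambda(f))\geq2e$.
\end{pro}

\begin{proof}
Let $\Gamma=\Lambda(f)$ and $D=\dist(\Gamma)$. The group $\Lambda$ normalizes $\Gamma$ and is transitive on vertices. So some $1\neq\gamma\in\Gamma$ moves the class of $\cO^d$ by exactly $D$. By the Cartan decomposition, $\gamma$ is represented by $k\,\mathrm{diag}(y^{a_1},\dots,y^{a_d})\,k'$, with $k,k'\in GL_d(\cO)$ and $\max a_i-\min a_i=D$. Conjugation by $\gamma^{\pm1}$ therefore maps $M_d(\cO)$ into $y^{-D}M_d(\cO)$. Thus the entries of $A=\Ad\gamma$ and of $A^{-1}$ are polynomials of degree at most $D$.

The non-zero matrix $A-I$ is divisible by $f$, so $D\geq e\geq2$. An element of finite order stabilizes a simplex of $\cB$, by the Bruhat--Tits fixed point theorem, and so moves some vertex by at most $1$. Hence $\Gamma$ is torsion free.

The matrix
\[
A+A^{-1}-2I=A^{-1}(A-I)^2
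\]
is divisible by $f^2$, and its entries have degree at most $D$. If $D<2e$, it follows that $(A-I)^2=0$. Then $A^p=I$, where $p$ is the characteristic of $F$, and $\gamma$ has finite order. This is a contradiction.
\end{proof}

\begin{pro}\label{explicit}
Let $f$ be as in Theorem~\ref{lsv}. Then $X=\Lambda(f)\backslash\cB$ is a non-partite Ramanujan quotient of $\cB$ with $|X|=|PSL_d(\F_{q^e})|$, and
\[
r(X)\geq e-1\geq\frac{\log_q|X|}{d^2-1}-1 .
\]
\end{pro}

\begin{proof}
Let $\Gamma=\Lambda(f)$. Proposition~\ref{radius} gives $\dist(\Gamma)\geq2e\geq4$, so $r(X)\geq e-1$. Also $|X|=|\Lambda/\Gamma|\leq q^{e(d^2-1)}$. The group $\Lambda$ maps onto the abelian group $G/G_0$, and $\Lambda/\Gamma$ is perfect. So $\Gamma$ also maps onto $G/G_0$, and $X$ is non-partite. Finally, $\Gamma$ contains $\Lambda^+(f/y)$. Hence $L^2(\Gamma\backslash G)$ is a subrepresentation of $L^2(\Lambda^+(f/y)\backslash G)$, and Theorem~\ref{first} shows that $X$ is Ramanujan.
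\end{proof}

\section{Proof of the main theorem}

\begin{thm}\label{general}
For $d\geq3$, every non-partite Ramanujan quotient $X=\Gamma\backslash\cB_d(F)$ satisfies \eqref{chi}.
\end{thm}

\begin{proof}
For the lower bounds we pass to the partite cover, following \cite{EGL}. Let $\Gamma_0=\Gamma\cap G_0$ and $\widetilde X=\Gamma_0\backslash\cB$. Since $\Gamma/\Gamma_0\cong G/G_0$, the representation $L^2(\Gamma_0\backslash G)$ is the direct sum of the twists of $L^2(\Gamma\backslash G)$ by the characters of $G/G_0$. These twists preserve temperedness and Iwahori-fixed vectors, so $\widetilde X$ is Ramanujan. The covering map $\widetilde X\to X$ takes facets to facets, and takes each $V_i$ bijectively onto the vertex set of $X$.

Color $X$ with $\chi(X)$ colors and no monochromatic facet, and let $W$ be a largest color class. Its preimage $W_i$ in $V_i$ has density at least $\alpha=1/\chi(X)$, and $E(W_0,\dots,W_{d-1})$ is empty. Proposition~\ref{half} gives $\chi(X)>q^{1/2}/C_d$. For $d\geq4$, Theorem~\ref{mixing} gives $\chi(X)>d^{-3}q^\kappa$, since otherwise the relative error in that theorem would be less than $1$. For $d=3$ this last bound is trivial.

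For the upper bound, each vertex of $X$ lies in
\[
\Delta=\prod_{i=2}^d[i]_q\leq2^{d-1}q^{d(d-1)/2}
\]
facets. Color the vertices independently and uniformly with $N=\lceil6q^{d/2}\rceil\leq7q^{d/2}$ colors. A given facet is monochromatic with probability $N^{1-d}$, and it meets fewer than $d\Delta$ other facets. We have $3d\Delta N^{1-d}\leq3d\cdot3^{1-d}\leq1$. By the symmetric Lov\'asz Local Lemma \cite[Corollary 5.1.2]{AS}, some coloring has no monochromatic facet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{general} to the complexes of Proposition~\ref{explicit}, and let $e\to\infty$. It remains to check the last assertion. We have $\frac12\geq\frac d{16}$ for $d\leq7$, and $\frac{5(d-3)}{48}\geq\frac d{16}$ for $d\geq8$. So \eqref{chi} gives $\chi(X)\geq c\,d^{-3}q^{d/16}$ with an absolute constant $c>0$. This exceeds $q^{d/32}$ for all but finitely many pairs $(d,q)$, and for those pairs we use $\chi(X)\geq2$.
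\end{proof}

\begin{rem}\label{rem-radius}
Every quotient of $\cB$ satisfies $r(X)\leq4\log_q|X|/(d^2-1)$. Indeed, let $\ell=\lfloor d/2\rfloor$ and $r=r(X)$. For each $(d-\ell)\times\ell$ matrix $A$ over $\cO/\pi^r\cO$, consider the lattice
\[
\{(x,x')\in\cO^\ell\times\cO^{d-\ell}:\ x'\equiv Ax \bmod \pi^r\}.
\]
These lattices give distinct vertices within distance $r$ of the class of $\cO^d$. Hence $|X|\geq q^{r\ell(d-\ell)}\geq q^{r(d^2-1)/4}$.
\end{rem}

\begin{rem}\label{rem-limit}
The exponent $\kappa$ in Theorem~\ref{mixing} is optimal up to a constant factor. A vertex has at most $D=4q^{\lfloor d^2/4\rfloor}$ neighbors of each type. Take a non-empty $S\subseteq V_0$ of density $\alpha/D$, with $\alpha\leq1$. Choose sets $W_i\subseteq V_i$ of density $\alpha$ which together contain $S$ and all its neighbors. The proportion of facets meeting every $W_i$ is then at least $\alpha/D$. This exceeds $2\alpha^d$ once $\alpha^{d-1}<1/(2D)$. So the theorem is false, for large $q$ and large $X$, with any exponent greater than $d^2/(4(d-1))$. In particular, for large $d$, an asymptotic count of facets valid for all sets of a given density cannot show that the upper bound in \eqref{chi} is sharp. We do not know whether $\chi(X)=q^{d/2+o(1)}$ as $q\to\infty$.
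\end{rem}

\end{document}
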